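# Separated Weierstrass systems are Noetherian, and resolution of singularities over Henselian fields with analytic structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rings $A^\dagger_{m,n}(K)$ of global analytic functions over any valued field with separated analytic structure are Noetherian, regular and factorial, and satisfy the Nullstellensatz. In characteristic zero they are excellent. This settles a problem of Cluckers and Lipshitz. It gives full functorial resolution of singularities for these structures, in any rank and any residue characteristic, and a uniformization theorem for definable sets. The main tool is a Weierstrass preparation theorem along a moving curve, which applies to every nonzero series.

## 1. Introduction

### 1.1. The setting

Let $K$ be a valued field of any rank and characteristic, with valuation ring $V$, maximal ideal $\mathfrak m$ and residue field $k$. We use *closed* variables $\xi=(\xi_1,\dots,\xi_m)$, which range over $V$, and *open* variables $\rho=(\rho_1,\dots,\rho_n)$, which range over $\mathfrak m$. A tilde denotes reduction of coefficients modulo $\mathfrak m$.

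A series $f$ is *regular of degree $e$ in $\xi_i$* if $\tilde f(\xi,0)$ is a monic polynomial of degree $e$ in $\xi_i$. It is *regular of degree $e$ in $\rho_j$* if $\tilde f\equiv\rho_j^e$ modulo $\rho_j^{e+1}$ and the other open variables.

By a *system over $K$* we mean a family of $V$-algebras
$$V[\xi,\rho]\subset A_{m,n}=A(\xi;\rho)\subset V[[\xi,\rho]]\qquad(m,n\ge0)$$
with the following properties.

* **(W1)** The family is closed under adjoining variables, renaming variables of the same kind, and taking coefficients with respect to some of the variables.
* **(W2)** $\tilde f\in k[\xi][[\rho]]$ for all $f\in A_{m,n}$.
* **(W3)** If $f\in A_{m,n}$ is regular of degree $e$ in a variable $z$, every element of $A_{m,n}$ is uniquely $Qf+r$. Here $Q\in A_{m,n}$, and $r$ is a polynomial of degree $<e$ in $z$ over the ring in the other variables.
* **(W4)** Every nonzero $f\in A_{m,n}$ equals $cf_1$ with $c\in V$, $f_1\in A_{m,n}$ and $\tilde f_1\neq0$.

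Put $A^\dagger_{m,n}=K\otimes_VA_{m,n}$. An *extension* of the system is a system $(A'_{m,n})$ over a valued extension $K'$ of $K$ such that $A_{m,n}\subset A'_{m,n}$ for all $m,n$.

Every separated Weierstrass system over $(V,\mathfrak m)$ in the sense of Cluckers and Lipshitz ([CL11, §4.1], [CL17, Appendix]) is a system. Indeed, (W1)–(W3) are part of their axioms. A further axiom writes $f$ as a finite sum $\sum c_{\mu\nu}\xi^\mu\rho^\nu(1+g_{\mu\nu})$ with $g_{\mu\nu}\in(\mathfrak m,\rho)A_{m,n}$, and factoring out a largest $c_{\mu\nu}$ gives (W4).

If a nontrivially valued field $K$ has a separated analytic structure over an arbitrary base ring, extension of parameters produces such a system $A_{m,n}(K)$ [CL11, Theorem 4.5.7]. So our results apply to all the rings $A^\dagger_{m,n}(K)$.

### 1.2. What was known

Separated analytic structures were designed to admit quantifier elimination. Their commutative algebra was understood only in special cases.

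* If $m=0$ or $n=0$, Rückert's classical method [BGR, §5.2.5] shows that $A^\dagger_{m,n}$ is Noetherian and factorial [CL11, §5.2].
* For their particular rings $S_{m,n}$ over complete fields of rank one, Lipshitz and Robinson [LR] proved Noetherianity, regularity, factoriality and the Nullstellensatz, and excellence in characteristic zero.
* In equicharacteristic zero, Nowak [N18, §3] proved that the rings of germs at a point are regular and excellent.

The general question goes back to [CL11, Remark 5.2.9]. A positive answer is recorded as an unsolved conjecture of Cluckers and Lipshitz in [N18, §3]. Later, [N19b] and [N25, §2] suggested that Noetherianity and excellence may fail.

To get around this obstacle, Nowak [N19b] constructed a definable desingularization algorithm for hypersurfaces in equicharacteristic zero. He remarked that full resolution of singularities seems unavailable. His algorithm also applies to a wider class of "strong analytic" functions, which we do not consider.

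### 1.3. New results

Write $N=m+n$.

**Theorem A.** *For every system over a nontrivially valued field $K$, the ring $A^\dagger_{m,n}$ is a Noetherian, regular, Jacobson unique factorization domain. Every maximal ideal has height $N$ and residue field finite over $K$. If $\operatorname{char}K=0$, the ring is excellent.*

Excellence can fail in characteristic $p$ (Example 6.3). Theorem A rests on the following statement about the integral rings, which are usually not Noetherian.

**Theorem B.** *For every system over a valued field:*

1. *The inclusion $A_{m,n}\subset A_{0,N}$ is flat. For every extension of systems, $A_{m,n}\subset A'_{m,n}$ is faithfully flat.*
2. *The ring $A_{m,n}/\mathfrak mA_{m,n}$ is Noetherian and regular of dimension $N$.*
3. *Every finitely generated $A_{m,n}$-module without $V$-torsion has a resolution of length at most $N$ by finite free modules. In particular, $A_{m,n}$ is coherent.*

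With Temkin's theorems [T] we obtain full resolution. We write "snc" for simple normal crossings.

**Theorem C.** *Let $K$ be nontrivially valued of characteristic zero. Let $X$ be a reduced scheme of finite type over $A^\dagger_{m,n}$, and let $Z\subset X$ be a closed subscheme.*

1. *A finite sequence of blow-ups, with regular centres lying over $X_{\rm sing}$, makes $X$ regular.*
2. *A finite sequence of blow-ups, with centres lying over $Z\cup X_{\rm sing}$, makes $X$ regular and turns $Z$ into a divisor with snc support.*
3. *If $X$ is regular, a finite sequence of blow-ups with regular centres makes the strict transform of $Z$ regular and snc with the exceptional divisor.*

*Up to empty blow-ups, these sequences commute with base change to any extension of the system.*

Theorem D in Section 7 combines this with quantifier elimination to uniformize definable sets.

### 1.4. The method

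Rückert's induction fails because a series such as $\xi\rho$ or $\xi_1\rho_1+\xi_2\rho_2$ cannot be made regular. Limit arguments are not available either, since the axioms assume no completeness.

We instead restrict a series $g$ to a family of curves, one through each point. The curves are chosen so that $g$ becomes a unit times a monic polynomial in the curve parameter $t$. For example, if $g=\xi\rho$ and $u=t(\xi+t)$, then
$$g(\xi+t,\rho+u^2)=(\xi+t)\bigl(\rho+t^2(\xi+t)^2\bigr)$$
is monic in $t$. The curve stays in the domain as long as $|u|<1$.

This construction lowers the codimension of a complete intersection while keeping the number of variables, which is enough to prove flatness by induction. It is modelled on Quillen's trick in the proof of Gersten's conjecture for smooth varieties [Q, §7].

## 2. Elementary consequences of the axioms

Until the end of Section 5 the valuation may be trivial. Put
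$$R=A_{m,n},\qquad \mathfrak a=(\mathfrak m,\rho)R,\qquad \hat R=k[\xi][[\rho]].$$
Reduction of coefficients makes $\hat R$ an $R$-algebra. The following facts are standard.

**(P1) Reduction.** By (W4), the kernel of $R\to\hat R$ is $\mathfrak mR$. Division by powers of the $\rho_j$, together with (W2), gives
$$R/(\mathfrak mR+(\rho)^rR)=k[\xi,\rho]/(\rho)^r.$$
Elements of $1+\mathfrak a$ are regular of degree $0$, hence units. So $\mathfrak a$ lies in the Jacobson radical, and $R/\mathfrak a=k[\xi]$.

**(P2) Substitution.** For $f_i\in R$ and $h_j\in\mathfrak a$, division in degree one gives
$$A(\xi,\eta;\rho,\lambda)/(\eta_i-f_i,\ \lambda_j-h_j)=R.$$
This defines a substitution homomorphism $A(\eta;\lambda)\to R$. If the $f_i,h_j$ have no constant terms, it is formal substitution, because every series is a polynomial modulo any power of the ideal of the variables.

In particular $R\subset A_{0,N}$, and series can be evaluated on $V^m\times\mathfrak m^n$. Adding a new open variable to one coordinate and taking its coefficient shows that $R$ is stable under partial derivatives.

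**(P3) Moving a maximal ideal to the origin.** Let $\mathfrak n\subset R$ be maximal. By (P1) there are nonconstant monic polynomials $p_i$ over $V$ with $p_i(\xi_i)\in\mathfrak n$. Let $R_0=A(\eta;\rho)$ be a copy of $R$, and map it to $R$ by $\eta_i\mapsto p_i(\xi_i)$. Then
$$R=A(\eta,\xi;\rho)/(p_i(\xi_i)-\eta_i)$$
is finite free over $R_0$, by division in the $\xi_i$. The ideal $\mathfrak n$ lies over $\mathfrak n_0=(\mathfrak m,\eta,\rho)$.

**(P4) Open variables only.** The ring $A_{0,d}$ is local. Let $d\ge1$ and $g\in A_{0,d}$ with $\tilde g\ne0$. After an automorphism $\rho_j\mapsto\rho_j+\rho_d^{e_j}$ $(j<d)$, the series $g$ is regular in $\rho_d$ up to a unit of $V$. By (W3), it is then a unit times a Weierstrass polynomial in $\rho_d$.

Hence $A_{0,d}/(g)$ is finite over a copy of $A_{0,d-1}$. Also, if $\mathfrak m\ne0$, then $\mathfrak m$ is infinite, so no nonzero element of $A_{0,d}$ vanishes on all of $\mathfrak m^d$.

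**(P5) The Gauss valuation.** The set $\Sigma_0=\{f\in R:\tilde f\neq0\}$ is multiplicative. By (W4), every nonzero element of $\Sigma_0^{-1}R$ is a unit times an element of $V$. Thus $\Sigma_0^{-1}R$ is a valuation ring, and a module over it is flat exactly when it has no $V$-torsion.

## 3. Preparation along a moving curve

A *$t$-extension* of a ring $B$ is a $B[t]$-algebra $T$ in which $t$ is a nonzerodivisor and for which $B\to T/tT$ is an isomorphism. The sequence
$$0\to T\xrightarrow{\,t\,}T\to B\to0$$
then splits over $B$. Hence $t$-extensions are preserved by arbitrary base change in $B$.

Moreover $T/t^rT=B[t]/(t^r)$ for all $r$. So $t$-adic completion gives an *expansion homomorphism* $T\to B[[t]]$, natural in the pair $(B,T)$.

### The construction

Fix $g\in R$ with $\tilde g=\sum_\nu g_\nu(\xi)\rho^\nu\ne0$. Let $\nu_0$ be the lexicographically least index with $g_{\nu_0}\ne0$. Take an integer $M>|\nu_0|$, and put $b_j=2M^{n-j}$ and $d=b\cdot\nu_0$. Then
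$$b\cdot\nu\ge d+2\qquad\text{whenever } g_\nu\ne0\text{ and }\nu\ne\nu_0. \tag{1}$$

Choose positive integers $a_1,\dots,a_m$ that give distinct weights to the monomials of $g_{\nu_0}$. Then
$$g_{\nu_0}(\xi_1+t^{a_1},\dots,\xi_m+t^{a_m})=\gamma\,\tilde q(\xi,t)$$
for some $\gamma\in k^\times$ and some $q\in V[\xi,t]$ monic in $t$. Put $u=tq$, and define
$$E=A(\xi;\rho,\lambda),\qquad S=A(\xi,t;\rho,\lambda)/(u-\lambda)=E[t]/(u-\lambda).$$
Here $t$ is closed, $\lambda$ is open, and the last equality is division in $t$. The ring $S$ is finite free over $E$, so $\mathfrak a$ and $\lambda$ lie in its Jacobson radical.

There are two maps from $R$ to $S$. One is the inclusion. The other is the substitution
$$\phi:R\to S,\qquad \xi_i\mapsto\xi_i+t^{a_i},\qquad \rho_j\mapsto\rho_j+\lambda^{b_j}.$$
**We always use the inclusion unless $\phi$ is indicated.**

Finally, put
$$\hat S=k[\xi][[\rho,\lambda]][t]/(\tilde u-\lambda).$$
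This Noetherian $S$-algebra is the $(\rho,\tilde u)$-adic completion of $k[\xi,\rho,t]$, and also of $\hat R[t]$. The formulas for $\phi$ define a continuous map $\hat\phi:\hat R\to\hat S$. It is compatible with $\phi$, as one checks modulo powers of $(\rho,\lambda)$ using (P1).

**Proposition 3.1.**

(a) *Via $\phi$ and $\hat\phi$, the rings $S$ and $\hat S$ are $t$-extensions of $R$ and $\hat R$. The map $\hat\phi$ is flat.*

(b) *There is a monic $P\in R[t]$ with $\phi(g)S=PS$. It is a nonzerodivisor in $S$, and*
$$S/PS=R[t]/(P),\qquad \hat S/P\hat S=\hat R[t]/(P).$$

*Proof.* (a) The element $t$ divides the nonzerodivisor $\lambda$. Also $S/tS=E/\lambda E=R$, and $\phi$ is the identity modulo $t$. The same holds for $\hat S$.

The substitution $t\mapsto t$, $\xi_i\mapsto\xi_i+t^{a_i}$, $\rho_j\mapsto\rho_j+\tilde u^{b_j}$ is a triangular automorphism of $k[\xi,\rho,t]$. So $\hat S$ is flat over $k[\xi,\rho]$ via $\hat\phi$. Therefore $\hat S/(\hat\phi(\rho))^r$ is flat over $\hat R/(\rho)^r$ for all $r$. Since $\hat\phi(\rho)$ lies in the Jacobson radical of $\hat S$, the local flatness criterion [M86, Theorem 22.3] shows that $\hat\phi$ is flat.

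(b) *Step 1: reduction modulo $\mathfrak a$.* Denote this reduction by a bar. By (P1), $\bar E\subset k[\xi][[\lambda]]$. So $\lambda$ is a nonzerodivisor in $\bar S$. Also $\bar S/(\lambda^r)=k[\xi,t]/(\bar u^r)$.

Expand $g$ modulo $\mathfrak mR+(\rho)^{d+2}R$ and use (1). For some $s\in\bar S$ we get
$$\overline{\phi(g)}=\gamma\bar q\lambda^d+\lambda^{d+2}s=\bar q\,\bar u^d\,(\gamma+t\lambda s). \tag{2}$$
The last factor is a unit. The polynomial $p=\bar q\bar u^d$ is monic in $t$, say of degree $\delta$, and $tp=\lambda^{d+1}$. Hence $p$ is a nonzerodivisor in $\bar S$, and
$$\bar S/(\overline{\phi(g)})=k[\xi,t]/(p). \tag{3}$$

*Step 2: finiteness.* Let $f\in E$ be the norm of $\phi(g)$ from $S$ to $E$. By Cayley–Hamilton, $f\in\phi(g)S$. By (2), $\bar f$ divides a power of $\lambda$ in $k[\xi][[\lambda]]$. Its lowest nonzero coefficient is thus a unit of $k[\xi]$, that is, a constant.

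So $f$ is regular in $\lambda$ up to a unit of $V$. By (W3), $E/(f)$ is finite over $R$. Hence so is $S/\phi(g)S$.

*Step 3: preparation.* By (3) and Nakayama's lemma, $1,t,\dots,t^{\delta-1}$ generate $S/\phi(g)S$ over $R$. So some monic $P\in R[t]$ of degree $\delta$ equals $v\phi(g)$ with $v\in S$. By (3), $\bar P=p$. Cancelling $p$ and using (2) shows that $\bar v$ is a unit, so $v$ is a unit. Thus $\phi(g)S=PS$, and $R[t]/(P)\to S/PS$ is surjective.

*Step 4: the isomorphisms.* The ring $\hat R[t]/(P)$ is finite over $\hat R$, and $\tilde u$ is nilpotent in it modulo $(\rho)$. It is therefore $(\rho,\tilde u)$-adically complete, and so equals $\hat S/P\hat S$. Since $\hat S$ is flat over $\hat R[t]$, the polynomial $P$ is a nonzerodivisor in $\hat S$.

Suppose that $r=Ps$, with $r\in R[t]$ of degree $<\delta$, $s\in S$ and $(r,s)\ne(0,0)$. Apply (W4) to the coefficients of $r$ and to the coordinates of $s$ over $E$. After dividing by a constant, we may assume that the image $(\tilde r,\tilde s)\in\hat R[t]\times\hat S$ is nonzero. But the previous paragraph gives first $\tilde r=0$ and then $\tilde s=0$, a contradiction. This proves both that $R[t]/(P)\to S/PS$ is injective and that $P$ is a nonzerodivisor. ∎

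For the rest of this section and in Section 4, $R'$ denotes one of the following domains containing $R$:

* (I) $R'=A_{0,N}$;
* (II) $R'=A'_{m,n}$, for an extension of the system.

**Lemma 3.2.** *There are an $R'[t]$-algebra $S'$, an $R[t]$-algebra map $S\to S'$, and a homomorphism $\phi':R'\to S'$ compatible with $\phi$, such that $S'$ is a $t$-extension of $R'$ via $\phi'$, and $R'[t]/(P)\to S'/PS'$ is flat.*

*Proof.* In case (II), perform the construction in the larger system with the same $a,b,q$. Proposition 3.1 gives a monic $P'$ of degree $\delta$ with $S'/\phi(g)S'=R'[t]/(P')$. Since $P$ vanishes in this ring, $P=P'$. So the map is an isomorphism.

In case (I), let $S'=A_{0,N+1}$, with all of $\xi,\rho,t$ open. Map $S$ to $S'$ by $\lambda\mapsto u$. Define $\phi'$ by $\xi_i\mapsto\xi_i+t^{a_i}$ and $\rho_j\mapsto\rho_j+u^{b_j}$. These are formal substitutions, so they are compatible, and $\phi'$ is the identity modulo $t$.

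As $P$ is monic, it is regular in the open variable $t$ up to a unit of $V$. So $P=P_0P_1$, with $P_0\in R'[t]$ a Weierstrass polynomial and $P_1$ a unit of $S'$. Comparing with Euclidean division of $P$ by $P_0$, uniqueness in (W3) gives $P_1\in R'[t]$. Now $P_1$ is a unit in $S'/(P_0)=R'[t]/(P_0)$. Hence $S'/PS'=R'[t]/(P_0)$ is a direct factor of $R'[t]/(P)$. ∎

## 4. Flatness

For an $R$-algebra $B$, put $\hat B=B\otimes_R\hat R$ and $B'=B\otimes_RR'$. Let
$$\Sigma(B)=\{h\in B:\ h\text{ is a nonzerodivisor on }\hat B\}.$$

Call $B$ *admissible of length $c$* if $B=W/(g_1,\dots,g_c)$, where

* $W$ is an $R$-algebra that is finite projective as a module, and
* each $g_i\in W$ is a nonzerodivisor on $\hat W/(g_1,\dots,g_{i-1})$.

The zero ring is allowed. If $B$ is admissible, then $\hat B$ is Noetherian of finite dimension.

We will use the following observation twice. If $W$ is as above and $h\in\Sigma(W)$, then the norm of $h$ lies in $\Sigma_0$ and is a multiple of $h$ in $W$. Indeed, an injective endomorphism of a finite projective module over the domain $\hat R$ has nonzero determinant, and Cayley–Hamilton gives the divisibility.

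**Lemma 4.1.** *Let $B$ be admissible of length $c\ge1$. There are an admissible algebra $B_1$ of length $c-1$ and a commutative diagram of rings*
$$\begin{array}{ccccc}
\hat B&\longleftarrow&B&\longrightarrow&B'\\
\downarrow&&\downarrow&&\downarrow\\
\hat B_1&\longleftarrow&B_1&\longrightarrow&C
\end{array}$$
*with the following properties. The columns are $t$-extensions, and the lower maps preserve $t$. The map $\hat B\to\hat B_1$ is flat. The map $B_1\to C$ factors through a flat map $B_1'\to C$.*

The vertical maps are not $R$-linear.

*Proof.* Let $g\in\Sigma_0$ be the norm of $g_1$, and write $g=g_1g_1^*$ in $W$. Apply Section 3 to $g$, and put
$$B_1=B\otimes_{R,\phi}S,\qquad C=B\otimes_{R,\phi}S'=B'\otimes_{R',\phi'}S'.$$
We regard $B_1$ as an $R$-algebra through the inclusion $R\subset S$.

If $M$ is an $R$-module killed by $g$, then $M\otimes_{R,\phi}S$ is a module over $S/PS=R[t]/(P)$. Proposition 3.1(b) therefore gives
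$$(M\otimes_{R,\phi}S)\otimes_R\hat R=M\otimes_{R,\phi}\hat S=(M\otimes_R\hat R)\otimes_{\hat R,\hat\phi}\hat S. \tag{4}$$
Take $M=B$. The three columns are then base changes of $\hat\phi$, $\phi$ and $\phi'$. So they are $t$-extensions, and the first is flat. Likewise $B_1'\to C$ is a base change of the flat map $R'[t]/(P)\to S'/PS'$.

It remains to show that $B_1$ is admissible. Put $W_S=W\otimes_{R,\phi}S$ and $W_1=W_S/(g_1)$, so that $B_1=W_1/(g_2,\dots,g_c)$. By (4) with $M=W/(g_1)$, and by flatness of $\hat\phi$, the sequence $g_2,\dots,g_c$ has the required property on $\hat W_1$. We must show that $W_1$ is finite projective over $R$.

The module $F=W_S/PW_S$ is finite projective over $S/PS$, hence over $R$. So $W_1=F/g_1F$ is finitely presented over $R$.

Let $M$ be any $R$-module. Since $P$ is a nonzerodivisor in $S$ and $S/PS$ is free over $R$, the element $P$ acts injectively on $S\otimes_RM$. It then acts injectively on $W_S\otimes_RM$, because $W_S$ is projective over $S$. As $g_1g_1^*$ is a unit times $P$ in $W_S$, the element $g_1$ also acts injectively. Consequently the sequence
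$$0\to W_S/(g_1^*)\xrightarrow{\ g_1\ }F\to W_1\to0$$
is exact and remains exact after tensoring with $M$. Thus $\operatorname{Tor}_1^R(W_1,M)=0$. So $W_1$ is flat and finitely presented, hence projective. ∎

**Proposition 4.2.** *Let $B$ be admissible.*

(a) *Every element of $\Sigma(B)$ is a nonzerodivisor on $B$ and on $B'$.*

(b) *$\Sigma(B)^{-1}B'$ is flat over $B$.*

*Proof.* We use induction on the length $c$.

Let $c=0$, so $B=W$. An element of $\Sigma(W)$ divides a nonzero element of $R$. The latter is a nonzerodivisor on $W$ and $W'$, which are projective over the domains $R$ and $R'$. This gives (a). By (P5), $\Sigma_0^{-1}R'$ is flat over $R$. So $\Sigma_0^{-1}W'$ is flat over $W$, and so is its localization $\Sigma(W)^{-1}W'$.

Let $c\ge1$, and take the diagram of Lemma 4.1. Since $\hat B\to\hat B_1$ is flat, $\Sigma(B)$ maps into $\Sigma(B_1)$. By induction, each $h\in\Sigma(B)$ is a nonzerodivisor on $B_1$ and $B_1'$, and hence on $C$. The maps $B\to B_1$ and $B'\to C$ are injective, so (a) follows.

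For (b) we use the equational criterion of flatness. Let $\alpha\in B^r$, and let $L=\{y\in B^r:\alpha\cdot y=0\}$. Suppose $x\in(B')^r$ satisfies $\alpha\cdot x=0$. It suffices to find $h\in\Sigma(B)$ such that $hx$ lies in the $B'$-span $B'L$ of $L$.

By induction and flatness of $B_1'\to C$, the ring $\Sigma(B_1)^{-1}C$ is flat over $B_1$. So there are $H\in\Sigma(B_1)$ and finitely many $w_j\in C$ and $y_j\in B_1^r$ with
$$Hx=\sum_jw_jy_j\quad\text{in }C^r,\qquad \alpha\cdot y_j=0 .$$
Apply the expansions $B_1\to B[[t]]$ and $C\to B'[[t]]$. The vectors $\alpha$ and $x$ expand to constants. Hence every coefficient of every $y_j$ lies in $L$. If $H$ expands to $\sum h_it^i$, comparison of coefficients gives
$$h_ix\in B'L\qquad\text{for all }i. \tag{5}$$

The ring $\hat B[[t]]$ is the $t$-adic completion of the Noetherian ring $\hat B_1$, so it is flat over $\hat B_1$. Therefore $\sum h_it^i$ is a nonzerodivisor on $\hat B[[t]]$. In particular, no nonzero element of $\hat B$ is killed by all the $h_i$.

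So the ideal $(h_0,h_1,\dots)\subset B$ is not contained in the preimage of any of the finitely many associated primes of $\hat B$. By prime avoidance it contains some $h\in\Sigma(B)$. By (5), $hx\in B'L$. ∎

**Theorem 4.3.** *For every admissible $B$, the map $B\to B'$ is flat.*

*Proof.* We use induction on $\dim\hat B$. If $\hat B=0$, then $B/\mathfrak aB=0$, and $B=0$ by Nakayama's lemma.

Otherwise put $\Sigma=\Sigma(B)$. For $h\in\Sigma$, the algebra $B/hB$ is admissible and $\dim\hat B/h\hat B<\dim\hat B$. So $B'/hB'$ is flat over $B/hB$. By Proposition 4.2(a), every $B$-module $M$ killed by $h$ satisfies
$$\operatorname{Tor}_i^B(M,B')=\operatorname{Tor}_i^{B/hB}(M,B'/hB')=0\qquad(i\ge1).$$
Passing to direct limits, these groups vanish for all $\Sigma$-torsion modules.

Now let $M$ be any $B$-module, and let $M_1$ be its image in $\Sigma^{-1}M$. There are exact sequences
$$0\to T_0\to M\to M_1\to0,\qquad 0\to M_1\to\Sigma^{-1}M\to T_1\to0,$$
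where $T_0$ and $T_1$ are $\Sigma$-torsion. By Proposition 4.2(b), $\operatorname{Tor}_1^B(\Sigma^{-1}M,B')=0$. The second sequence now gives $\operatorname{Tor}_1^B(M_1,B')=0$, and the first gives $\operatorname{Tor}_1^B(M,B')=0$. ∎

*Proof of Theorem B(1).* Take $B=R$. In case (II) the map is faithfully flat: all maximal ideals contain $\mathfrak a$, and $k[\xi]\to k'[\xi]$ is faithfully flat, where $k'$ is the residue field of $K'$. ∎

## 5. Finiteness

In this section "torsion-free" means without $V$-torsion, or equivalently flat over $V$. We use the following standard fact. If $T\to T_1$ is a finite ring map, a $T_1$-module that is finitely presented over $T$ is finitely presented over $T_1$.

The first lemma is Rückert's induction. Compare [BL, §1] for restricted power series.

**Lemma 5.1.** *A finitely generated torsion-free module $M$ over $T=A_{0,d}$ is finitely presented.*

*Proof.* For $d=0$, the module is free. Let $d\ge1$. By (P5), $\Sigma_0^{-1}M$ is finite free over $\Sigma_0^{-1}T$. So there is a finite free submodule $F\subset M$ with $gM\subset F$ for some $g\in\Sigma_0$.

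The quotient $M/F$ is torsion-free. Indeed, suppose $cx=y\in F$ with $x\in M$ and $0\ne c\in V$. Then $gy\in cF$. Apply (W4) to the coordinates of $y$. Since $\tilde g\ne0$, we get $y\in cF$, and hence $x\in F$.

By (P4) and induction, $M/F$ is finitely presented over a copy of $A_{0,d-1}$. It is therefore finitely presented over $T/(g)$, and so over $T$. Hence $M$ is finitely presented. ∎

**Lemma 5.2.** *If $M$ is a finitely generated torsion-free $R$-module and $\mathfrak n\subset R$ is maximal, then $M_{\mathfrak n}$ is finitely presented over $R_{\mathfrak n}$.*

*Proof.* Take $R_0\to R$ as in (P3), and let $R_0'\supset R_0$ be the corresponding copy of $A_{0,N}$. By Theorem B(1), the local map $(R_0)_{\mathfrak n_0}\to R_0'$ is flat, hence faithfully flat.

The module $M\otimes_{R_0}R_0'$ is finitely generated and torsion-free, so it is finitely presented by Lemma 5.1. By descent, $M_{\mathfrak n_0}$ is finitely presented over $(R_0)_{\mathfrak n_0}$. It is then finitely presented over the finite algebra $R_{\mathfrak n_0}$. Now localize at $\mathfrak n$. ∎

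*Proof of Theorem B(2).* The rings $A_{m,n}/\mathfrak mA_{m,n}$ form a system over the trivially valued field $k$. Only uniqueness in (W3) needs comment. If $Qf+r=ch$ with $c\in\mathfrak m$, then dividing $h$ by $f$ shows that $Q$ and $r$ are divisible by $c$.

Put $\tilde R=R/\mathfrak mR$. Over $k$ every module is torsion-free. So Lemma 5.2, applied to cyclic modules, shows that $\tilde R_{\mathfrak n}$ is Noetherian for every maximal ideal $\mathfrak n$.

The rings $\tilde R$ and $\hat R$ both contain $(\rho)$ in their Jacobson radicals, and they agree modulo every power of $(\rho)$. So $\tilde R\to\hat R$ induces a bijection on maximal ideals and isomorphisms of completed local rings. As these local rings are Noetherian, the map is faithfully flat. Therefore $\tilde R$ is Noetherian. Like $\hat R$, it is regular of dimension $N$. ∎

*Proof of Theorem B(3).* Let $0\to L\to R^r\to M\to0$ be exact, with $M$ torsion-free. Then $L/\mathfrak mL$ embeds in $\tilde R^r$. So it is generated by the images of finitely many elements $l_1,\dots,l_s\in L$.

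For each maximal ideal $\mathfrak n$, the module $L_{\mathfrak n}$ is finitely generated by Lemma 5.2. By Nakayama's lemma it is generated by the $l_i$. Hence the $l_i$ generate $L$.

Since $L$ is again torsion-free, we may iterate and obtain a resolution of $M$ by finite free modules. It remains exact modulo $\mathfrak m$. Let $Z$ be its $N$-th syzygy. By B(2), $Z/\mathfrak mZ$ is projective over $\tilde R$. So $Z/\mathfrak aZ$ is projective over $k[\xi]$, and it is free by the Quillen–Suslin theorem.

Lifting a basis gives a surjection $R^e\to Z$, whose kernel $L_1$ is finitely generated. Modulo $\mathfrak m$, the sequence $0\to L_1\to R^e\to Z\to0$ stays exact and splits. Thus $L_1/\mathfrak aL_1=0$, so $L_1=0$ and $Z$ is free. ∎

## 6. Proof of Theorem A

From now on the valuation is nontrivial. Write $R_K=A^\dagger_{m,n}$ and $x=(\xi,\rho)$.

### Noetherianity, regularity and factoriality

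Every finitely generated $R_K$-module has the form $K\otimes_VM$, where $M$ is the $R$-span of a finite set of generators. By Theorem B(3), it has a finite resolution by finite free modules. Hence $R_K$ is Noetherian and regular.

A prime of height one is therefore an invertible module. It is stably free, hence free by taking determinants. So the domain $R_K$ is factorial.

### The Nullstellensatz

**Lemma 6.1.** *Let $\mathfrak p\subset R$ be a prime with $\mathfrak p\cap V=0$, and let $f\in R\setminus\mathfrak p$. There is a $V$-algebra map from $R/\mathfrak p$ to a domain $\Lambda$, finite free over $V$, such that $f$ has nonzero image and each $\rho_j$ is nilpotent in $\Lambda/\mathfrak m\Lambda$.*

*Proof.* Choose a maximal ideal $\mathfrak n\supset\mathfrak p$, and take $R_0$ and $R_0'$ as in Lemma 5.2. The ring $(R/\mathfrak p)\otimes_{R_0}R_0'$ is finite over $R_0'$ and flat over $R/\mathfrak p$. It is nonzero because it maps onto $R/\mathfrak n$. Let $D$ be its quotient by a minimal prime. By going-down, $R/\mathfrak p\subset D$.

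Choose a finite $V$-algebra map $A_{0,d}\to D$ with $d$ minimal. It is injective. Otherwise, by (W4), its kernel would contain some $g$ with $\tilde g\ne0$. This is impossible for $d=0$, and for $d\geq1$ it contradicts minimality by (P4).

As $f$ is nonzero and integral over $A_{0,d}$, it divides some nonzero $f_0\in A_{0,d}$ in $D$. By (P4), there is $z\in\mathfrak m^d$ with $f_0(z)\neq0$. Let $\Lambda$ be the quotient of $D$ by a prime lying over the kernel of evaluation at $z$.

Then $\Lambda$ is a domain that contains $V$ and is finite over $V$, so it is free. The image of $f$ is nonzero. Finally, $\Lambda$ is finite over the local ring $R_0'$, so each $\rho_j$ lies in its Jacobson radical. Hence $\rho_j$ is nilpotent in the Artinian ring $\Lambda/\mathfrak m\Lambda$. ∎

The kernel of $R_K\to K\otimes_V\Lambda$ is a maximal ideal with residue field finite over $K$. It contains $\mathfrak p$ but not $f$. So $R_K$ is Jacobson, and every maximal ideal $\mathfrak M$ of $R_K$ arises in this way.

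Given such an $\mathfrak M$, let $p_i$ be the characteristic polynomial of $x_i$ on $\Lambda$. Then $p_i(x_i)\in\mathfrak M$. By the nilpotence statement, $p_i(x_i)$ is regular in $x_i$ of degree $\deg p_i$, for both kinds of variables. Division gives
$$R_K/(p_1(x_1)^r,\dots,p_N(x_N)^r)=K[x]/(p_1(x_1)^r,\dots,p_N(x_N)^r)\qquad(r\ge1). \tag{6}$$
Thus $\mathfrak M$ is generated by the maximal ideal $\mathfrak M_0=\mathfrak M\cap K[x]$, and the completions of $R_K$ at $\mathfrak M$ and of $K[x]$ at $\mathfrak M_0$ agree. In particular, $\mathfrak M$ has height $N$.

### Excellence

We use Matsumura's criterion [M80, Theorem 102]. Let $T$ be a regular ring containing a field $K$ of characteristic zero. Suppose that all maximal ideals have height $N$ and residue fields algebraic over $K$. Suppose also that there are $x_1,\dots,x_N\in T$ and $K$-derivations $D_1,\dots,D_N$ of $T$ with $D_ix_j=\delta_{ij}$. Then $T$ is excellent.

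By (P2), this applies to $R_K$ with $D_i=\partial/\partial x_i$. Theorem A is proved. ∎

### Two complements

**Proposition 6.2.** *For every extension of systems, the map $R_K\to T=K'\otimes A'_{m,n}$ is faithfully flat. In characteristic zero it is regular.*

*Proof.* Flatness follows from Theorem B(1). By (6) and its analogue over $K'$, we have $T/\mathfrak MT=K'[x]/\mathfrak M_0K'[x]\ne0$ for every maximal ideal $\mathfrak M$. So the map is faithfully flat.

In characteristic zero it remains to show that the fibres are regular. Let $\mathfrak P\subset R_K$ be prime. The excellent Jacobson domain $R_K/\mathfrak P$ is regular at some maximal ideal $\mathfrak M$. Choose a regular system of parameters $y_1,\dots,y_N\in R_K$ at $\mathfrak M$ such that $y_1,\dots,y_c$ generate $\mathfrak P$ there.

By (6) and separability of $R_K/\mathfrak M$ over $K$, the matrix $(\partial y_i/\partial x_j)$ is invertible at $\mathfrak M$. So some $c\times c$ minor of its first $c$ rows lies outside $\mathfrak P$.

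Let $\mathfrak Q\subset T$ be a prime over $\mathfrak P$. The same minor shows that $y_1,\dots,y_c$ are independent in the cotangent space of $T_{\mathfrak Q}$. That ring is regular by Theorem A. Hence $T_{\mathfrak Q}/\mathfrak PT_{\mathfrak Q}=T_{\mathfrak Q}/(y_1,\dots,y_c)$ is regular. ∎

**Example 6.3.** This is a variant of Nagata's non-excellent discrete valuation ring. Let $k_0=\mathbb F_p(\beta_1,\beta_2,\dots)$ with the $\beta_i$ algebraically independent. Let $F$ range over the finite subextensions of $k_0^{1/p}/k_0$, and put
$$V=\bigcup_FF[[\pi]],\qquad A_{m,n}=\bigcup_FF[\xi][[\pi,\rho]].$$
This is a directed union of the standard systems of [CL11, Example 4.4(1)], and it inherits (W1)–(W4).

The series $\sum_i\beta_i^{1/p}\pi^i\xi^i$ lies in the completion $K[[\xi]]$ of $A_{1,0}^\dagger$. It does not lie in $A^\dagger_{1,0}$, but its $p$-th power does. By normality it is not in the fraction field of $A^\dagger_{1,0}$. So the generic formal fibre at the origin is not geometrically reduced, and $A^\dagger_{1,0}$ is not excellent.

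## 7. Resolution and uniformization

Let $\operatorname{char}K=0$. The residue characteristic is arbitrary.

*Proof of Theorem C.* Temkin [T, Theorems 1.1.6, 1.1.11 and 1.1.9] proves statements (1), (2) and (3) for all Noetherian quasi-excellent schemes over $\mathbb Q$. His sequences commute with regular morphisms, up to empty blow-ups. By Theorem A, $X$ is such a scheme. By Proposition 6.2, base change of $X$ to an extension of the system is a regular morphism. ∎

### Rational points

By (6), the $K$-points of $\operatorname{Spec}A^\dagger_{m,n}$ are exactly the evaluations at points of $V^m\times\mathfrak m^n$. So if $Y$ is projective over $A^\dagger_{m,n}$, then $Y(K)$ is a closed subset of some $V^m\times\mathfrak m^n\times\mathbb P^M(K)$, given by finitely many global analytic equations.

If $Y$ is regular, then $Y(K)$ is an analytic manifold, by the usual implicit function argument. Near a $K$-point, $Y$ is given by equations with independent differentials. After a translation, a linear change of coordinates and a small homothety, these become constant multiples of series in $A_{0,N+M}$ whose reductions are distinct variables. Preparation in degree one then exhibits $Y(K)$ locally as a graph over an open polydisc.

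By (P4), it follows that $U(K)$ is dense in $Y(K)$ for every dense open subscheme $U\subset Y$.

### Terms and definable sets

A *term* is built from variables and constants using the ring operations, inversion (with $0^{-1}=0$), and the functions of the system, extended by zero outside their domains. The *dimension* of a definable set is the largest $e$ such that one of its coordinate projections to $K^e$ has nonempty interior.

**Theorem D.** *Let $\tau_1,\dots,\tau_r$ be terms in $d$ variables. There are finitely many regular integral schemes $Y_i$, projective over rings $A^\dagger_{d+m_i,n_i}$, and snc divisors $\Delta_i\subset Y_i$, with the following properties. Put $U_i=Y_i\setminus\Delta_i$, and let $\pi_i:Y_i(K)\to V^d$ be the projection to the first $d$ coordinates.*

1. *Each $\pi_i$ is an injective immersion on $U_i(K)$, and the sets $\pi_i(U_i(K))$ partition $V^d$.*
2. *On $U_i(K)$, each $\tau_j\circ\pi_i$ is zero or is given by an invertible regular function on $U_i$. In the second case it is, locally on $Y_i$, a unit times a Laurent monomial in equations of the components of $\Delta_i$.*
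3. *Each condition $|\tau_j|\le|\tau_l|$ has constant truth value on $\pi_i(U_i(K))$.*

*If $K$ is algebraically closed, every closed definable set $\Omega\subset V^d$ is a finite union of images $\pi_i(Y_i(K))$ of such manifolds, each of dimension at most $\dim\Omega$.*

The analysis of terms below follows a familiar pattern, going back to [DD]. Compare Schoutens' uniformization theorem [S], and Nowak's desingularization of terms over complete fields [N19a] and by strong analytic manifolds in equicharacteristic zero [N25, §4]. Here the $Y_i$ are regular schemes with global equations, with no restriction on rank or residue characteristic.

*Proof.* Call $U=\operatorname{Spec}T[1/h]$ a *piece* if $T$ is a quotient of some $A^\dagger_{d+m,n}$, and the projection to the first $d$ coordinates is injective on $U(K)$ and on the Zariski tangent spaces at $K$-points. Closed subschemes and principal open subschemes of pieces are pieces.

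Let $f=a/h^e$ be a regular function on a piece. Adjoin a new closed variable $z$ and the equation $h^ez=a$. The derivative of this equation in $z$ is invertible, so we obtain a piece. Its $K$-points correspond bijectively to $\{|f|\le1\}$, and $f=z$ on it.

An open variable gives $\{|f|<1\}$ in the same way. Applying this to $1/f$ on $\{f\ne0\}$ gives the complementary sets.

We claim that $V^d$ has a finite partition into images of pieces on which all the $\tau_j$ are regular functions. Use induction on terms.

* Ring operations need no subdivision.
* For inversion of $f$, split according to whether $f=0$.
* For $F(f_1,\dots,f_s)$ with $F$ in the system, subdivide as above. On each new piece, either some argument is everywhere out of range, or all the arguments are new variables of the correct kinds. The term is then $0$, or $F$ in these variables.

This proves the claim. Subdivide further so that each $\tau_j$ is zero or invertible on each piece. Then subdivide using the quotients $\tau_j/\tau_l$ to obtain (3).

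By Theorem A, pieces are Noetherian and excellent. So the reduction of a nonempty piece has a nonempty principal open subscheme that is regular and integral. By Noetherian induction, we may assume for each piece that $T$ is a domain and $T[1/h]$ is regular.

Apply Theorem C(2) to $\operatorname{Spec}T$ and $Z=\{h=0\}$. This does not modify $U$, and it produces the required pair $(Y_i,\Delta_i)$.

Finally, let $K$ be algebraically closed. By quantifier elimination [CL11, Theorem 4.5.15], $\Omega$ is a Boolean combination of conditions $|\tau_j|\le|\tau_l|$ for suitable terms. So it is a union of some of the sets $\pi_i(U_i(K))$.

Since $U_i(K)$ is dense in $Y_i(K)$ and $\Omega$ is closed, $\Omega$ is the union of the corresponding sets $\pi_i(Y_i(K))$. The dimension bound follows from (1) and the inverse function theorem. ∎

For arbitrary $K$ of characteristic zero, membership in a definable set depends only on the images of finitely many terms in the auxiliary leading-term sorts [CL11, Theorem 6.3.7]. Theorem D therefore puts the functions defining any definable subset of $V^d$ into normal crossing form.

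## References

[BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Grundlehren Math. Wiss. 261, Springer, 1984.

[BL] S. Bosch, W. Lütkebohmert, Formal and rigid geometry I. Rigid spaces, *Math. Ann.* 295 (1993), 291–317.

[CL11] R. Cluckers, L. Lipshitz, Fields with analytic structure, *J. Eur. Math. Soc.* 13 (2011), 1147–1223.

[CL17] R. Cluckers, L. Lipshitz, Strictly convergent analytic structures, *J. Eur. Math. Soc.* 19 (2017), 107–149.

[DD] J. Denef, L. van den Dries, $p$-adic and real subanalytic sets, *Ann. of Math.* 128 (1988), 79–138.

[LR] L. Lipshitz, Z. Robinson, *Rings of separated power series and quasi-affinoid geometry*, Astérisque 264 (2000).

[M80] H. Matsumura, *Commutative Algebra*, 2nd ed., Benjamin/Cummings, 1980.

[M86] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[N18] K. J. Nowak, Some results of geometry over Henselian fields with analytic structure, arXiv:1808.02481.

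[N19a] K. J. Nowak, Definable retractions over complete fields with separated power series, arXiv:1901.00162.

[N19b] K. J. Nowak, Definable transformation to normal crossings over Henselian fields with separated analytic structure, arXiv:1903.07142.

[N25] K. J. Nowak, Strong stratifications and uniform Yomdin–Gromov parametrizations in valued fields with analytic structure, arXiv:2505.19814.

[Q] D. Quillen, Higher algebraic K-theory I, in *Lecture Notes in Math.* 341, Springer, 1973, 85–147.

[S] H. Schoutens, Uniformization of rigid subanalytic sets, *Compositio Math.* 94 (1994), 227–245.

[T] M. Temkin, Functorial desingularization over $\mathbb Q$: boundaries and the embedded case, *Israel J. Math.* 224 (2018), 455–504.
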